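\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\dist}{\operatorname{dist}}
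\newcommand{\dv}{\operatorname{div}}
\newcommand{\intpart}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Droplets with critical forcing]{Minimizing movements for anisotropic curvature flow of droplets with critical forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{anisotropy, droplet, minimizing movements, critical forcing, monotonicity formula, trace inequality}
\subjclass[2020]{53E10, 49Q20, 35A15, 46E35}

\begin{abstract}
We construct $1/2$-H\"older continuous minimizing movements for the curvature flow of droplets in $\R^n$ with an arbitrary, possibly crystalline, anisotropy, when the forcing is only dominated by a function in the scaling-critical class $L^q_tW^{1,p}_x$, $\frac np+\frac2q=2$. If $n\ge4$ and the adhesion coefficient is uniformly continuous, every $p\in(\frac n2,n)$ is allowed. An example with perimeter blow-up shows that this range is optimal and that both endpoints fail. The main tool is a monotonicity formula with exponent $n/2$ which holds for every anisotropy.
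\end{abstract}

\maketitle

\section{Introduction}

We consider droplets $E(t)$ in the halfspace $\Omega:=\R^{n-1}\times(0,+\infty)$, $n\ge2$, whose free boundaries $\Gamma(t):=\Omega\cap\p E(t)$ move according to
\begin{equation}\label{eq:flow}
\begin{cases}
v_{\Gamma(t)}=-\kappa^\Phi_{\Gamma(t)}-f(t,\cdot) & \text{on $\Gamma(t)$},\\
\nabla\Phi(\nu_{\Gamma(t)})\cdot\be_n=-\beta & \text{on $\p\Gamma(t)\subset\p\Omega$},\\
E(0)=E_0,
\end{cases}
\end{equation}
and we ask how large the forcing $f$ may be. Here $v$, $\nu$ and $\kappa^\Phi$ denote the normal velocity, the outer normal and the anisotropic mean curvature. The anisotropy $\Phi$ is any norm in $\R^n$, with $c_\Phi|x|\le\Phi(x)\le C_\Phi|x|$. The adhesion coefficient $\beta\in L^\infty(\p\Omega)$ always satisfies
$$
\|\beta\|_\infty\le(1-2\eta)\Phi(\be_n)\quad\text{for some $\eta\in(0,1/2)$.}
$$

The energy behind \eqref{eq:flow} is the capillary functional
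$$
\sC_\beta(E):=P_\Phi(E,\Omega)+\int_{\p\Omega}\beta\chi_E\,d\cH^{n-1},\qquad E\in\cS:=BV(\Omega;\{0,1\}),
$$
where $P_\Phi(E,U):=\int_{U\cap\p^*E}\Phi(\nu_E)\,d\cH^{n-1}$. Sets are identified up to null sets. Put $\Gamma_E:=\overline{\Omega\cap\p^*E}$ and $\dd_E:=\dist(\cdot,\Gamma_E)$, with $\dd_\emptyset:=+\infty$. Following \cite{BKh,Kh}, we discretize \eqref{eq:flow} by the capillary version of the scheme of \cite{ATW,LS}:
$$
\sF_{\beta,f}(E;F,\tau,k):=\sC_\beta(E)+\frac1\tau\int_{E\Delta F}\dd_F\,dx+\frac1\tau\int_{k\tau}^{(k+1)\tau}\!\!\int_Ef(s,x)\,dx\,ds .
$$

\begin{definition}[\textbf{Generalized minimizing movements \cite{DG}}]\label{def:gmm}
A (discrete) \emph{flat flow} from $E_0$ is a sequence with $E(\tau,0)=E_0$ in which each $E(\tau,k)$, $k\ge1$, minimizes $\sF_{\beta,f}(\cdot;E(\tau,k-1),\tau,k)$ in $\cS$. We write $E(\cdot)\in GMM(\sF_{\beta,f},E_0)$ if $|E(\tau_i,\intpart{t/\tau_i})\Delta E(t)|\to0$ for all $t\in\R_0^+:=[0,+\infty)$ along some flat flows with $\tau_i\to0^+$.
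\end{definition}

Kholmatov \cite[Theorem 1.3]{Kh} obtained the existence and $1/2$-H\"older continuity of GMMs under four hypotheses on $f$. The first, (H1), asks that $f\in L^1_{\rm loc}$ and $f^-\in L^1_{\rm loc}(\R_0^+;L^1)$. The next two are
\begin{gather}
\forall T>0\ \exists\gamma_T>0:\quad\int_A|f(t,x)|\,dx\le\tfrac{c_\Phi\eta n\omega_n^{1/n}}4|A|^{\frac{n-1}n}\quad\text{if $t\le T$, $|A|<\omega_n\gamma_T^n$},\tag{H2}\label{H2}\\
\limsup_{\tau\to0^+}\frac1\tau\int_0^\tau\!\!\int|f(s,x)|\,dx\,ds<+\infty.\tag{H3}\label{H3}
\end{gather}
The last one, (H4), requires that, locally in time, $f$ be either bounded or Lipschitz in $t$ with values in $L^1$. Other treatments of the scheme concern bounded forcing \cite{CDM,CMNP} or time-independent forcing \cite{BKh2}.

Our first result replaces boundedness by a size condition which is critical for the parabolic scaling $f\mapsto\lambda f(\lambda^2t,\lambda x)$. Set
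\begin{equation}\label{eq:pstar}
p_*:=\max\Big\{\frac n2,\ n-\delta_*,\ \frac{2n}{\delta_*+2}\Big\},
\end{equation}
where $\delta_*$, and hence $p_*$, are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|ccc}
 & $\delta_*$ & $p_*$ for $n=2$ & $p_*$ for $n=3$ & $p_*$ for $n\ge4$\\ \hline
any $\Phi$, any $\beta$ & $1$ & $4/3$ & $2$ & $n-1$\\
any $\Phi$, $\beta$ uniformly continuous & $n/2$ & $4/3$ & $12/7$ & $n/2$\\
$\Phi$ Euclidean, $\beta$ uniformly continuous & $n-1$ & $4/3$ & $3/2$ & $n/2$
\end{tabular}
\end{center}

\begin{theorem}[\textbf{Existence of GMM with critical forcing}]\label{teo:main}
Let $0\le b\in L^2_{\rm loc}(\R_0^+)$ and let a measurable $f:\R_0^+\times\Omega\to\R$ satisfy one of the following conditions:
\begin{itemize}
\item[\rm(A)] $|f(t,x)|\le b(t)+g(t,x)$, where $0\le g\in L^q_{\rm loc}(\R_0^+;W^{1,p}(\R^n))$ and
$$
\frac np+\frac2q=2,\qquad p_*<p<n;
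$$
\item[\rm(B)] $|f(t,x)-\hat f(t,x)|\le b(t)$, where $\hat f\in BV_{\rm loc}(\R_0^+;L^1(\Omega))$ satisfies \eqref{H2}.
\end{itemize}
Let $E_0\in\cS$ be bounded, and assume either \eqref{H3} or
\begin{equation}\label{eq:mink}
\sup_{0<r<1}r^{-1}|\{\dd_{E_0}<r\}|<+\infty.
\end{equation}
Then $GMM(\sF_{\beta,f},E_0)\ne\emptyset$, and for each $T>0$ there is $C>0$ such that every GMM satisfies
\begin{equation}\label{eq:main}
P(E(t))\le C,\qquad|E(t)\Delta E(s)|\le C|t-s|^{1/2},\qquad s,t\in(0,T].
\end{equation}
If $|\Gamma_{E_0}|=0$, this holds for $s,t\in[0,T]$.
\end{theorem}

Let us comment on the hypotheses.
\begin{itemize}
\item Condition (A) restricts only $|f|$. No regularity of $f$ in $t$ or in $x$ is required. For instance, if $n=3$ and $\beta$ is uniformly continuous, it covers $L^4_tH^1_x$ for every anisotropy.
\item The hypotheses of \cite[Theorem 1.3]{Kh} imply (B), with $\hat f=0$ or $\hat f=f$.
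\item Hypothesis (H1) is not assumed. Neither is \eqref{H3} when $E_0$ satisfies \eqref{eq:mink}, as bounded Lipschitz sets do. For unbounded $E_0$ see Remark \ref{rem:unbounded}.
\end{itemize}

The second result shows that (H4) cannot simply be deleted and that the line $\frac np+\frac2q=2$ cannot be crossed.

\begin{theorem}[\textbf{Blow-up of the perimeter}]\label{teo:example}
Let $\Phi\in C^2(\R^n\setminus\{0\})$, $\alpha\in(0,1]$ and $x_0:=3\be_n$. There are a smooth set $E_0\Subset\Omega$, a constant $\Lambda$ and a forcing $f$, vanishing for $t\ge1$, such that
\begin{equation}\label{eq:typeI}
|f(t,\cdot)|\le\frac{\Lambda}{\sqrt{1-t}}\,\chi_{B_{2\sqrt{1-t}}(x_0)},\qquad\sup_t\|f(t,\cdot)\|_{L^r}<+\infty\quad\text{for all $r\in[1,+\infty)$,}
\end{equation}
and the following holds. As $\tau\to0^+$, all flat flows from $E_0$ converge on $[0,1)$ to one family $G(t)$. This family has unbounded perimeter and is not $\alpha$-H\"older continuous from $[0,1)$ to $L^1$.
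\end{theorem}

This $f$ satisfies (H1)--(H3). Combining the two theorems we find exactly which exponents are admissible.

\begin{corollary}[\textbf{Optimal exponents}]\label{cor:iff}
Let $\beta$ be uniformly continuous. Let $n\ge4$ and $\Phi\in C^2(\R^n\setminus\{0\})$, or let $n=3$ and $\Phi$ be Euclidean. For $p,q\in[1,+\infty]$ the following are equivalent:
\begin{itemize}
\item[\rm(a)] whenever $|f|\le g\in L^q_{\rm loc}(\R_0^+;W^{1,p}(\R^n))$ and $E_0$ is a bounded Lipschitz set, there is a locally $1/2$-H\"older continuous GMM starting from $E_0$;
\item[\rm(b)] $q\ge2$, $\ \frac np+\frac2q\le2$, and $(p,q)\notin\{(n,2),(\frac n2,+\infty)\}$.
\end{itemize}
For $n\ge4$, {\rm(b)} implies {\rm(a)} for every norm $\Phi$.
\end{corollary}

These exponents come from the theory of isotropic Brakke flows without boundary. Takasao and Tonegawa \cite{TT} constructed such flows with a transport term in the subcritical range $\frac np+\frac2q<2$, $q>2$ (with $p\ge\frac43$ if $n=2$). They bound the density ratios through Huisken's monotonicity formula. Liu and Tonegawa \cite{LT} reached the critical class $L^\infty_tL^2_x\cap L^2_tH^1_x$ for planar curves, and they expected that the area need not stay finite in the supercritical range. We borrow their strategy: at each fixed time we bound $\int_\Gamma f^2$ by the area and a small multiple of $\int_\Gamma\kappa^2$, and we absorb the latter in the dissipation.

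There are two obstacles to this strategy. First, the classical monotonicity formula is special to the area functional \cite{Allard} (see also \cite{Pham}). We replace it by a weaker formula that holds for all norms. For every $\Phi$ we construct a one-homogeneous function $\rho$ such that, on $\Phi$-stationary hypersurfaces,
\begin{equation}\label{eq:intro_mono}
r\mapsto r^{-n/2}\int_{\Gamma\cap\{\rho<r\}}\Phi(\nu)\,d\cH^{n-1}\quad\text{is nondecreasing.}
\end{equation}
The exponent $n/2$ is just enough to take traces of $W^{1,p}$ functions for all $p>n/2$. Second, for $n\ge4$ an $L^2$ bound on the curvature does not bound the density ratios, even in the Euclidean case. We therefore split the surface measure according to the size of the maximal function of the curvature, and apply the trace theorem of Adams \cite{Adams} to each piece.

Some questions remain open. We do not decide the range $\frac n2<p\le p_*$, which is nonempty for $n=2$, for non-Euclidean $\Phi$ with $n=3$, and for general $\beta\in L^\infty$. Nor do we decide the case $n=p=q=2$. The optimality in Corollary \ref{cor:iff} concerns the size condition, since the forcing of Theorem \ref{teo:example} is not itself a Sobolev function. Finally, as in \cite[Theorem 1.3]{Kh}, we do not identify a weak equation for the limit. For the isotropic scheme without forcing or boundary see \cite{DGS}.

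Section \ref{sec:exist} proves Theorem \ref{teo:main} from a trace inequality, which is established in section \ref{sec:trace} together with the monotonicity formula. Section \ref{sec:optimal} contains the proofs of Theorem \ref{teo:example} and Corollary \ref{cor:iff}. The isotopy used there is built in the appendix.

\section{Existence of GMM}\label{sec:exist}

\subsection*{Notation}
$P$ and $P_\Phi$ without a second argument are perimeters in $\R^n$. For $E\in\cS$ we let $\mu_E(U):=P_\Phi(E,\Omega\cap U)$. The signed distance $\sd_E$ equals $\dd_E$ outside $E$ and $-\dd_E$ in $E$. Since $\Omega$ is convex, $\chi_E$ is constant in $\Omega\cap B$ for every ball $B$ that misses $\Gamma_E$. Forcing terms are extended by zero outside $\Omega$, and $\cM$ is the centered Hardy--Littlewood maximal operator in $\R^n$. By \cite[Lemma A.1]{Kh}, $\sC_\beta$ is $L^1_{\rm loc}$-lower semicontinuous and
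\begin{equation}\label{eq:coercive}
c_0P(E)\le\eta P_\Phi(E)\le\sC_{\pm\beta}(E)\le P_\Phi(E),\qquad E\in\cS,\quad c_0:=\eta c_\Phi.
\end{equation}

\subsection{Estimates for minimizers}
Let $\tau\in(0,1]$. We call $(E,F,h)$ a \emph{step} if $\emptyset\neq F\in\cS$, the function $h\in L^1(\Omega)+L^\infty(\Omega)$ satisfies
\begin{equation}\label{eq:small}
\int_A|h|\,dx\le\frac{c_0}2P(A)\quad\text{for all $A\in\cS$ contained in a ball of radius $\sqrt\tau$,}
\end{equation}
and $E$ minimizes $\sC_\beta(E)+\frac1\tau\int_{E\Delta F}\dd_F+\int_Eh$ in $\cS$. In the next two lemmas the constants depend only on $n,\Phi,\eta$. The first lemma is standard \cite{ATW,LS,Kh}.

\begin{lemma}[\textbf{Density estimates}]\label{lem:density}
There are $L\ge1$ and $\theta>0$ such that for every step and every $r\in(0,\sqrt\tau]$:
\begin{itemize}
\item[\rm(a)] $\dd_F\le L\sqrt\tau$ a.e.\ in $E\Delta F$ and everywhere on $\Gamma_E$;
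\item[\rm(b)] if $E'=E$ or $E'=\Omega\setminus E$, then $|E'\cap B_r(x)|\ge\theta r^n$ for all $x$ in the support of $\chi_{E'}$;
\item[\rm(c)] $\mu_E(B_r(x))\le\theta^{-1}r^{n-1}$ for all $x$, and $\mu_E(B_r(x))\ge\theta r^{n-1}$ for $x\in\Gamma_E$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A:=E'\cap B_r(x)$ and $m(r):=|A|$. Comparing $E$ with $E\Delta A$ and using \eqref{eq:coercive} and \eqref{eq:small}, we get for a.e.\ $r\le\sqrt\tau$
\begin{equation}\label{eq:ode}
\frac{c_0}2P(A)\pm\frac1\tau\int_A\sd_F\,dx\le2C_\Phi m'(r)\le Cr^{n-1},
\end{equation}
with the plus sign for $E'=E$.

Let $x$ be a density point of $E\setminus F$ or of $F\setminus E$ with $\dd_F(x)>\sqrt\tau$, and take $E'=E$ or $E'=\Omega\setminus E$ respectively. Then $\pm\sd_F\ge\dd_F(x)-\sqrt\tau>0$ in $A$. The isoperimetric inequality gives $m^{\frac{n-1}n}\le Cm'$, so $m(r)\ge cr^n$. Inserting this in \eqref{eq:ode} and letting $r\to\sqrt\tau$ yields $\dd_F(x)\le L\sqrt\tau$. Consequently $\chi_E=\chi_F$ is constant near any point with $\dd_F>L\sqrt\tau$, and (a) follows.

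If $B_r(x)$ meets $\Gamma_E$, then $\dd_F\le(L+2)\sqrt\tau$ in it, and \eqref{eq:ode} gives the upper bound in (c). Moreover, the integral term in \eqref{eq:ode} is then at most $Cr\tau^{-1/2}P(A)$ in absolute value, so it can be absorbed for $r\le c\sqrt\tau$. As above we obtain (b) for $x\in\Gamma_E$, first for $r\le c\sqrt\tau$ and then for $r\le\sqrt\tau$. For other $x$, either $B_{r/2}(x)$ meets $\Gamma_E$ or $\Omega\cap B_{r/2}(x)\subset E'$, and (b) follows again. The relative isoperimetric inequality in $\Omega\cap B_r(x)$ gives the lower bound in (c).
\end{proof}

\begin{lemma}\label{lem:work}
Let $(E,F,h)$ be a step and $0\le w\in L^1_{\rm loc}(\R^n)$. Then
\begin{gather}
\int_{\{\dd_E\le r\}}w\,dx\le Cr\int\Big(\frac1{|B_{2r}|}\int_{B_{2r}(y)}w\,dx\Big)d\mu_E(y),\qquad0<r\le\sqrt\tau,\label{eq:tube}\\
\int\dd_F^2\,d\mu_E\le C\int_{E\Delta F}\dd_F\,dx.\label{eq:velocity}
\end{gather}
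If $F$ is itself the minimizer in a step with the same $\tau$, then also
\begin{equation}\label{eq:work}
\int_{E\Delta F}w\,dx\le\frac1{2\tau}\int_{E\Delta F}\dd_F\,dx+C\tau\int(\cM w)^2\,d\mu_F.
\end{equation}
\end{lemma}

\begin{proof}
If $\dd_E(x)\le r$, then $\mu_E(B_{2r}(x))\ge\theta r^{n-1}$. Hence \eqref{eq:tube} follows from Fubini's theorem. In particular $|\Gamma_E|=0$.

Let $r_x:=\dd_F(x)/(2L)$. By Lemma \ref{lem:density} (a) and (b),
\begin{equation}\label{eq:whitney}
|B_{r_x}(x)\cap(E\Delta F)|\ge\theta r_x^n
\end{equation}
for all $x\in\Gamma_E$ and a.e.\ $x\in E\Delta F$. If $y\in B_{r_x}(x)$, then $\frac12\dd_F(x)\le\dd_F(y)\le\frac32\dd_F(x)$ and $|x-y|<\dd_F(y)/L$. So every measure $\lambda$ concentrated on points satisfying $r_x>0$ and \eqref{eq:whitney} obeys
\begin{equation}\label{eq:fubini}
\lambda(\R^n)\le C\int_{(E\Delta F)\cap\{\dd_F>0\}}\dd_F(y)^{-n}\,\lambda\big(B_{\dd_F(y)/L}(y)\big)\,dy.
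\end{equation}
With $\lambda=\dd_F^2\,\mu_E$, the upper bound in Lemma \ref{lem:density} (c) gives \eqref{eq:velocity}.

For \eqref{eq:work} we may take $\lambda=w\chi_{E\Delta F}\,dx$, because $|\Gamma_F|=0$. Let $\bar w(y)$ be the integrand in \eqref{eq:fubini}, including the constant. It suffices to estimate its integral over $Y:=\{y\in E\Delta F:\ \bar w(y)>\dd_F(y)/(2\tau)\}$. For $y\in Y$ and $z\in B_{2\dd_F(y)}(y)$ we have
$$
\bar w(y)\le C\cM w(z),\qquad|y-z|<2\dd_F(y)\le C\tau\cM w(z).
$$
Since $\mu_F(B_{2\dd_F(y)}(y))\ge c\,\dd_F(y)^{n-1}$ for a.e.\ $y\in Y$, we conclude that
\[
\int_Y\bar w\,dy\le C\int\cM w(z)\int_{\{|y-z|\le C\tau\cM w(z)\}}\frac{dy}{|y-z|^{n-1}}\,d\mu_F(z)\le C\tau\int(\cM w)^2d\mu_F.\qedhere
\]
\end{proof}

The last term of \eqref{eq:work} is controlled by the following result, proved in section \ref{sec:trace}. The function $H$ in it plays the role of $|\kappa^\Phi|$.

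\begin{theorem}[\textbf{Trace inequality}]\label{teo:trace}
Let $p_*<p<n$. There are $C>0$ and $R_0\in(0,1]$, depending only on $n,\Phi,\eta,\beta,p$, with the following property. Let $(E,F,h)$ be a step, $H:=\dd_F/\tau+\cM h$ and $u\in W^{1,p}(\R^n)$. Then $\cM u\in L^2(\mu_E)$, and for all $R\in(0,R_0]$
$$
\int(\cM u)^2d\mu_E\le C\|\nabla u\|_{L^p}^2\,R^{2-\frac{2n}p}\Big(1+\mu_E(\R^n)+R^2\int H^2d\mu_E\Big).
$$
\end{theorem}

\subsection{Proof of Theorem \ref{teo:main}}
Put $\hat f:=0$ under (A). Under (B), put $g:=0$ and omit all terms involving $g$. In both cases $|f-\hat f|\le b+g$. For a function of time, the subscript $k$ denotes its mean over $[k\tau,(k+1)\tau]$. With $a_k:=\|\nabla g_k\|_{L^p}$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\tau b_k^2+\tau a_k^q\le\int_{k\tau}^{(k+1)\tau}\big(b^2+\|\nabla g\|_{L^p}^q\big)\,dt.
\end{equation}

\subsubsection{Existence of flat flows}
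If $A\in\cS$ lies in a ball of radius $r$, the H\"older, Sobolev and isoperimetric inequalities yield
\begin{equation}\label{eq:local}
\int_A(b_k+g_k)\,dx\le C\big(rb_k+r^{2/q}a_k\big)P(A).
\end{equation}
For small $r$ we also have $\int_A|\hat f_k|\le\frac{c_0}4P(A)$, by \eqref{H2}.

Let $F\ne\emptyset$ be bounded. Up to a constant, $\sF_{\beta,f}(E;F,\tau,k)$ equals $\sC_\beta(E)+\int_E(\sd_F/\tau+f_k)$. The negative part of this integrand is in $L^1(\Omega)$, because $f_k\in L^1+L^\infty$. So a minimizer exists by the direct method. The inequality in \eqref{eq:small} holds for $f_k$ in balls of some radius $r_0>0$, and the proof of Lemma \ref{lem:density} (a) gives $\dd_F\le r_0+C\tau/r_0$ in $E\Delta F$. Thus every minimizer is bounded. The empty set is followed only by the empty set. Hence flat flows exist for every $\tau$.

Now fix $T>0$. By \eqref{eq:jensen}, \eqref{eq:local} and the absolute continuity of the integral, for all small $\tau$ and all $k\le T/\tau$ we have $\tau b_k^2\le1$, and $f_k$ satisfies \eqref{eq:small}. We consider only such $\tau$ and $k$. Constants may now depend on $T$ and the data, but not on $\tau$ or on the flat flow.

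\subsubsection{Energy estimates}
Write $E_k:=E(\tau,k)$, $\mu_k:=\mu_{E_k}$, $\Delta_k:=E_k\Delta E_{k-1}$ and
$$
e_k:=\sC_\beta(E_k),\qquad D_k:=\frac1\tau\int_{\Delta_k}\dd_{E_{k-1}}\,dx.
$$
We may stop at the first empty $E_k$, so that each $(E_k,E_{k-1},f_k)$ is a step. Note that $\mu_k(\R^n)\le e_k/\eta$. Minimality gives
\begin{equation}\label{eq:minimal}
e_k+D_k\le e_{k-1}+\int(\chi_{E_{k-1}}-\chi_{E_k})f_k\,dx.
\end{equation}
We claim that
\begin{equation}\label{eq:energy}
\max_ke_k+\sum_kD_k\le C.
\end{equation}

First, $e_1+D_1\le e_0+\int_{\Delta_1}|f_1|\le C$. Under \eqref{H3} this is clear. Under \eqref{eq:mink}, the set $\Delta_1\subset\{\dd_{E_0}\le L\sqrt\tau\}$ is covered by $C\tau^{\frac{1-n}2}$ balls of radius $\sqrt\tau$, and by \eqref{eq:small} each of them contributes at most $C\tau^{\frac{n-1}2}$.

\subsubsection*{Condition {\rm(A)}}
For $k\ge2$ set
$$
Y_k:=\int\big[(\cM f_k)^2+(\cM f_{k-1})^2\big]d\mu_{k-1},\qquad K_{k-1}:=\int\Big(\frac{\dd_{E_{k-2}}}\tau+\cM f_{k-1}\Big)^2d\mu_{k-1}.
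$$
Since $\cM f_j\le b_j+\cM g_j$, Theorem \ref{teo:trace} shows that $Y_k<+\infty$. By \eqref{eq:minimal}, \eqref{eq:work} and \eqref{eq:velocity},
\begin{equation}\label{eq:two}
e_k+\tfrac12D_k\le e_{k-1}+C\tau Y_k,\qquad\tau K_{k-1}\le CD_{k-1}+2\tau Y_k.
\end{equation}
Let $a:=a_k+a_{k-1}$ and $R:=(\epsilon/(1+a))^{q/2}$, with $\epsilon>0$ small. Since $2-\frac{2n}p=\frac4q-2$, we have $a^2R^{2-2n/p}\le\epsilon^2R^{-2}$. Theorem \ref{teo:trace}, applied on $E_{k-1}$ to $g_k$ and $g_{k-1}$, therefore gives
$$
Y_k\le C\epsilon^2K_{k-1}+C_\epsilon\lambda_k(1+e_{k-1}),\qquad\lambda_k:=1+b_k^2+b_{k-1}^2+a_k^q+a_{k-1}^q.
$$
Using the second inequality in \eqref{eq:two} and absorbing $Y_k$, we get
\begin{equation}\label{eq:Y}
\tau Y_k\le C\epsilon^2D_{k-1}+C_\epsilon\tau\lambda_k(1+e_{k-1}).
\end{equation}
We fix $\epsilon$ so small that, by \eqref{eq:two} and \eqref{eq:Y}, the numbers $y_k:=1+e_k+\frac14D_k$ satisfy
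$$
y_k+\tfrac14D_k\le(1+C\tau\lambda_k)\,y_{k-1}.
$$
Since $\sum_k\tau\lambda_k\le C$ by \eqref{eq:jensen}, this proves \eqref{eq:energy}. It also follows that $\sum_k\tau K_{k-1}\le C$.

We record a consequence: every $0\le\tilde g\in L^q((0,T+1);W^{1,p}(\R^n))$ satisfies
\begin{equation}\label{eq:dual}
\sum_{k\ge2}\int_{\Delta_k}\tilde g_k\,dx\le C\|\nabla\tilde g\|_{L^q_tL^p_x}.
\end{equation}
Indeed, by homogeneity we may assume that the norm equals one. Let $\tilde a_k:=\|\nabla\tilde g_k\|_{L^p}$. Theorem \ref{teo:trace} with $R=R_0(1+\tilde a_k)^{-q/2}$ gives $\int(\cM\tilde g_k)^2d\mu_{k-1}\le CK_{k-1}+C(1+\tilde a_k)^q$, and it remains to sum \eqref{eq:work}.

\subsubsection*{Condition {\rm(B)}}
For measurable $\phi:\R^n\to[0,1]$, summation by parts gives
\begin{equation}\label{eq:parts}
\sum_{k=2}^l\int\phi\,(\chi_{E_{k-1}}-\chi_{E_k})\hat f_k\,dx\le V(\phi):=2\sup_{[0,T+1]}\|\phi\hat f\|_{L^1}+\operatorname{Var}(\phi\hat f),
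\end{equation}
where Var is the variation in $L^1$ over $[0,T+1]$. By \eqref{eq:work}, $b_k|\Delta_k|\le\frac12D_k+C\tau b_k^2e_{k-1}$. Summing \eqref{eq:minimal} we find
$$
e_l+\frac12\sum_{k=2}^lD_k\le e_1+V(1)+C\sum_{k=2}^l\tau b_k^2e_{k-1},
$$
and \eqref{eq:energy} follows from the discrete Gronwall lemma.

\subsubsection{Continuity in time}
Apply \eqref{eq:work} with a constant $w>0$ and sum. By \eqref{eq:energy}, for $1\le j<l$ we get $\sum_{k=j+1}^l|\Delta_k|\le C/w+Cw(l-j)\tau$. Optimizing in $w$ yields
\begin{equation}\label{eq:holder}
|E_l\Delta E_j|\le\sum_{k=j+1}^l|\Delta_k|\le C\sqrt{(l-j)\tau}.
\end{equation}

\subsubsection{No loss of volume at infinity}
Let $R\ge1$ be so large that $\{\dd_{E_0}\le L\}\cup E_0\Subset B_R$; then $E_1\Subset B_R$. Put
$$
\phi(x):=\min\{1,(|x|/R-1)^+\},\qquad e_k^\phi:=\int\phi\,d\mu_k+\int_{\p\Omega}\phi\beta\chi_{E_k}\,d\cH^{n-1},
$$
so that $e_1^\phi=0$. We compare $E_k$ with $(E_k\cap B_r)\cup(E_{k-1}\setminus B_r)$ and average over $r\in(R,2R)$. This gives
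$$
e_k^\phi+\frac1\tau\int_{\Delta_k}\phi\,\dd_{E_{k-1}}\,dx\le e_{k-1}^\phi+\int\phi\,(\chi_{E_{k-1}}-\chi_{E_k})f_k\,dx+\frac{C_\Phi}R|\Delta_k|.
$$
For $k\ge2$, \eqref{eq:tube} with $r=\tau b_k\le\sqrt\tau$ shows that
$$
b_k\int_{\Delta_k}\phi\,dx\le\frac1\tau\int_{\Delta_k}\phi\,\dd_{E_{k-1}}\,dx+C\tau b_k^2\int\Big(\phi+\frac2R\Big)d\mu_{k-1}.
$$
We sum over $k$ and use \eqref{eq:dual} with $\tilde g=\phi g$, together with \eqref{eq:parts} and \eqref{eq:holder}:
$$
e_l^\phi\le C\varepsilon_R+C\sum_{k=2}^l\tau b_k^2\int\phi\,d\mu_{k-1},\qquad\varepsilon_R:=\frac1R+\|\nabla(\phi g)\|_{L^q_tL^p_x}+V(\phi).
$$
Here $\varepsilon_R\to0$ as $R\to+\infty$. For the last term this holds because $\operatorname{Var}(\chi_{B_R}\hat f)+\operatorname{Var}(\chi_{B_R^c}\hat f)=\operatorname{Var}(\hat f)$ and $\operatorname{Var}(\chi_{B_R}\hat f)\to\operatorname{Var}(\hat f)$.

Let $\pi_l:=\frac1R\int_R^{2R}P_\Phi(E_l\setminus B_r)\,dr$. Then $\int\phi\,d\mu_l\le\pi_l$, while \eqref{eq:coercive} gives $\eta\pi_l\le e_l^\phi+C_\Phi|E_l|/R$. Gronwall's lemma and the isoperimetric inequality now yield
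\begin{equation}\label{eq:tight}
|E_l\setminus B_{2R}|^{\frac{n-1}n}\le C\pi_l\le C\varepsilon_R.
\end{equation}

\subsubsection{Conclusion}
By \eqref{eq:energy} and \eqref{eq:tight}, any sequence of flat flows with $\tau\to0^+$ has a subsequence converging in $L^1(\Omega)$ at all rational times. By \eqref{eq:holder} it converges at all times, so a GMM exists. For every GMM, \eqref{eq:main} follows from \eqref{eq:energy} and \eqref{eq:holder}. If $|\Gamma_{E_0}|=0$, then $|\Delta_1|\le|\{\dd_{E_0}\le L\sqrt\tau\}|\to0$, and the estimate extends to $s=0$. \qed

\begin{remark}\label{rem:unbounded}
If $E_0\in\cS$ is unbounded and (H1), \eqref{H3} hold, flat flows exist by \cite{Kh}, and the proofs of \eqref{eq:energy} and \eqref{eq:holder} are unchanged. So existence and \eqref{eq:main} persist, provided the convergence in Definition \ref{def:gmm} is understood in $L^1_{\rm loc}$.
\end{remark}

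\section{Monotonicity formula and trace inequality}\label{sec:trace}

\subsection{Gauges}
Let $\p\Phi$ be the subdifferential of $\Phi$. If $z\in\p\Phi(\nu)$, then $z\cdot\nu=\Phi(\nu)$ and $|z\cdot\xi|\le\Phi(\xi)$ for all $\xi$.

\begin{definition}
A \emph{gauge of exponent} $\delta>0$ is a positively one-homogeneous Lipschitz function $\rho$, positive on $\R^n\setminus\{0\}$, such that for a.e.\ $x$
\begin{equation}\label{eq:gauge}
\nabla\rho(x)\cdot\big(x-(x\cdot\nu)z\big)\le\frac{n-1}\delta\,\rho(x)\qquad\text{whenever $\Phi(\nu)=1$ and $z\in\p\Phi(\nu)$.}
\end{equation}
\end{definition}

A gauge of exponent $\delta$ is also a gauge of every smaller exponent. For Euclidean $\Phi$, $|x|$ is a gauge of exponent $n-1$.

\begin{theorem}\label{teo:gauge}
Every norm in $\R^n$ has a gauge of exponent $n/2$.
\end{theorem}

For $n=4$ the level sets of our gauge are John ellipsoids \cite{John}. In the other dimensions $n\ge3$ we tilt John's extremal problem, so that the ellipsoid depends on the point.

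\begin{proof}
If $n=2$, let $\rho(x):=\Phi(x^\perp)$. The vector $y:=x-(x\cdot\nu)z$ is orthogonal to $\nu$, so $y^\perp=\lambda\nu$ with $\lambda=y^\perp\cdot z=x^\perp\cdot z$. Hence $\nabla\rho(x)\cdot y\le\rho(y)=|\lambda|\le\rho(x)$.

Let $n\ge3$. Consider the compact convex set of matrices $\cK:=\operatorname{conv}\{\xi\otimes\xi:\ \Phi(\xi)\le1\}$. For $x\ne0$ and positive definite $G\in\cK$ put
$$
J(G,x):=4\log\det G+n(n-4)\log(Gx\cdot x),\qquad j(x):=\sup_GJ(G,x).
$$
For $|x|=1$ we have $c\det G\le Gx\cdot x\le C$. Therefore $J(G,x)\le\log\det G+C$, also when $n=3$, while $j(x)\ge-C$. So the supremum is attained, and all maximizers lie in a fixed compact set of positive definite matrices. In particular $j$ is locally Lipschitz in $\R^n\setminus\{0\}$.

For $n\ne4$ define
$$
\rho(x):=\exp\frac{j(x)}{2n(n-4)}.
$$
For $n=4$ fix a maximizer $G$, which does not depend on $x$, and define $\rho(x):=(Gx\cdot x)^{1/2}$. In both cases $\rho$ is positive, one-homogeneous and Lipschitz. Let $x$ be a point of differentiability and $G$ a maximizer at $x$. Then
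\begin{equation}\label{eq:gradrho}
\frac{\nabla\rho(x)}{\rho(x)}=\frac{Gx}{Gx\cdot x};
\end{equation}
for $n\ne4$ this holds because $j-J(G,\cdot)$ has a minimum at $x$.

Let $\Phi(\nu)=1$ and $z\in\p\Phi(\nu)$. Differentiating $J(G+s(\nu\otimes\nu-G),x)$ at $s=0^+$ gives
\begin{equation}\label{eq:optimal}
4\,G^{-1}\nu\cdot\nu+n(n-4)\frac{(x\cdot\nu)^2}{Gx\cdot x}\le4n+n(n-4)=n^2.
\end{equation}
Moreover $Gz\cdot z\le1$, since $G\in\cK$. Let $e:=G^{1/2}x/|G^{1/2}x|$ and decompose
$$
G^{-1/2}\nu=\nu_1e+\nu',\qquad G^{1/2}z=z_1e+z',\qquad\nu',z'\perp e.
$$
Then \eqref{eq:optimal} and $Gz\cdot z\le1$ read
$$
(n-2)^2\nu_1^2+4|\nu'|^2\le n^2,\qquad z_1^2+|z'|^2\le1.
$$
Since $\nu_1z_1+\nu'\cdot z'=\nu\cdot z=1$, the Cauchy--Schwarz inequality gives
$$
2-n\nu_1z_1=-(n-2)\nu_1z_1+2\nu'\cdot z'\le n.
$$
By \eqref{eq:gradrho}, the left side of \eqref{eq:gauge} equals $(1-\nu_1z_1)\rho(x)$, which is therefore at most $\frac{2(n-1)}n\rho(x)$.
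\end{proof}

\begin{remark}
The exponent $n/2$ is optimal for the $\ell^1$ norm. Take $x=(1,\dots,1)$, $\nu=\be_i$ and $z=2\be_i-x$. The mean over $i$ of $x-(x\cdot\nu)z$ is $\frac{2(n-1)}nx$. Averaging \eqref{eq:gauge} at points tending to $x$, and using Euler's identity, we get $\delta\le n/2$.
\end{remark}

\subsection{First variation}
In the rest of this section $(E,F,h)$ is a step, $\mu:=\mu_E$ and $H:=\dd_F/\tau+\cM h$. For a $C^1$ vector field $X$ we define on $\Omega\cap\p^*E$
$$
\dv_\Phi X:=\min_{z\in\p\Phi(\nu)}\big[\dv X-\nu\cdot(\nabla X)z\big],\qquad\nu:=\nu_E/\Phi(\nu_E).
$$
Let $W\subset\p\Omega$ be the wetted set, so that $\chi_W$ is the trace of $\chi_E$. Let $\omega_\beta(r)$ be the supremum of the essential oscillations of $\beta$ over balls of radius $r$. Part (a) of the next lemma adapts the estimate on contact sets in \cite{DPM}.

\begin{lemma}\label{lem:variation}
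Assume that $H\in L^1(\mu)$.
\begin{itemize}
\item[\rm(a)] $W$ has locally finite perimeter in $\p\Omega$, and its perimeter measure $\sigma$ satisfies
$$
\sigma(B_r(x))\le\frac Cr\,\mu(B_{3r}(x))+C\int_{B_{3r}(x)}H\,d\mu,\qquad x\in\p\Omega.
$$
\item[\rm(b)] If $B$ is a ball of radius $r$, $X\in C^1_c(B;\R^n)$ and $X\cdot\be_n=0$ on $\p\Omega$, then
$$
\int\dv_\Phi X\,d\mu\le C\|X\|_\infty\int_BH\,d\mu+C\omega_\beta(r)\|X\|_\infty\,\sigma(B)+Cr^{n-1}\|\nabla X\|_\infty .
$$
\end{itemize}
\end{lemma}

\begin{proof}
Consider first any $X\in C^1_c(B;\R^n)$ with $X\cdot\be_n\ge0$ on $\p\Omega$. For small $t>0$ the map $\phi_t:=\mathrm{id}-tX$ is a diffeomorphism of $\R^n$ with $\phi_t(\Omega)\supset\Omega$. Let
$$
E_t:=\Omega\cap\phi_t(E),\qquad Q_t:=P_\Phi\big(\phi_t(E),\phi_t(\Omega)\setminus\Omega\big).
$$
We have $\operatorname{cof}\nabla\phi_t=(1-t\dv X)I+t\nabla X^T+O(t^2)$. The change of variables formula \cite[Chapter 17]{Maggi} and dominated convergence give
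$$
P_\Phi(E_t,\Omega)+Q_t=\int_{\Omega\cap\p^*E}\Phi\big((\operatorname{cof}\nabla\phi_t)\nu_E\big)\,d\cH^{n-1}=P_\Phi(E,\Omega)-t\int\dv_\Phi X\,d\mu+o(t).
$$
Also $E\Delta E_t\subset\operatorname{spt}X\cap\{\dd_E\le t\|X\|_\infty\}$. We estimate the bulk terms by \eqref{eq:tube} with $w=(\dd_F/\tau+|h|)\chi_{\operatorname{spt}X}$. The minimality of $E$ then yields
\begin{equation}\label{eq:variation}
t\int\dv_\Phi X\,d\mu+Q_t\le\int_{\p\Omega}\beta(\chi_{E_t}-\chi_E)\,d\cH^{n-1}+Ct\|X\|_\infty\int_BH\,d\mu+o(t).
\end{equation}

(a) Take $X=\varphi a$, where $a\in\p\Phi(\be_n)$ and $\varphi\in C^1_c(B_{3r}(x);[0,1])$ equals $1$ on $B_{2r}(x)$, with $|\nabla\varphi|\le2/r$. The map $\phi_t$ preserves each line $s\mapsto y+sa$, $y\in\p\Omega$. On a.e.\ such line, the traces of $\chi_E$ and $\chi_{E_t}$ at $y$ are the right limits of $\chi_{\phi_t(E)}$ at $s=-t\varphi(y)$ and at $s=0$. Since $a\cdot\be_n=\Phi(\be_n)$ and $|a\cdot\xi|\le\Phi(\xi)$, slicing gives
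$$
\Phi(\be_n)\int_{\p\Omega}|\chi_{E_t}-\chi_E|\,d\cH^{n-1}\le|a\cdot D\chi_{\phi_t(E)}|\big(\phi_t(\Omega)\setminus\Omega\big)\le Q_t.
$$
So the boundary term in \eqref{eq:variation} is at most $(1-2\eta)Q_t$, and $\limsup_{t\to0^+}Q_t/t$ is bounded by the right side of (a).

On the other hand $\phi_t$ is a translation on $B_{2r}(x)$. Hence, for small $t$,
$$
Q_t\ge\mu\big(\{y\in B_{2r}(x):\ y_n<t\Phi(\be_n)\}\big)\ge c_\Phi\int_0^{t\Phi(\be_n)}|D\chi_E(\cdot,s)|\big(B_r(x)\cap\p\Omega\big)\,ds.
$$
The horizontal slices $\chi_E(\cdot,s)$ converge to $\chi_W$ in $L^1$ as $s\to0^+$ outside a null set. Thus (a) follows by lower semicontinuity.

(b) Now $Q_t=0$ and the wetted set of $E_t$ is $\phi_t(W)$. For small $t$,
$$
\big|\cH^{n-1}(\phi_t(W))-\cH^{n-1}(W)\big|\le Ctr^{n-1}\|\nabla X\|_\infty,\qquad\cH^{n-1}(\phi_t(W)\Delta W)\le Ct\|X\|_\infty\sigma(B).
$$
We write $\beta$ on $B\cap\p\Omega$ as its mean plus a function bounded by $\omega_\beta(r)$, and apply \eqref{eq:variation}.
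\end{proof}

\subsection{Monotonicity formula}

\begin{proposition}\label{prop:mono}
Let $0<\delta<\delta_*$. There are $C>0$ and $R_0\in(0,1]$, depending only on $n,\Phi,\eta,\beta,\delta$, such that if $H\in L^1(\mu)$, $x\in\overline\Omega$ and $0<r\le S\le R_0$, then
\begin{equation}\label{eq:mono}
\frac{\mu(B_r(x))}{r^\delta}\le C\Big[\frac{\mu(B_S(x))}{S^\delta}+S^{n-1-\delta}+\int_r^Ss^{-\delta}\int_{B_s(x)}H\,d\mu\,ds\Big].
\end{equation}
\end{proposition}

\begin{proof}
Fix $\delta_1\in(\delta,\delta_*)$, and note that $\delta_1<n-1$. In each of the three cases defining $\delta_*$ there is a gauge $\rho$ of exponent $\delta_1$. We normalize it so that $|y|\le\rho(y)\le\ell|y|$. Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,+\infty)$. We use coordinates $y$ centered at $x$, and set
$$
I(s):=\int\zeta(\rho/s)\,d\mu,\qquad Z(s):=\int_{B_s}H\,d\mu,\qquad\Theta(s):=s^{-\delta_1}\mu(B_s).
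$$
Then $\mu(B_{s/(2\ell)})\le I(s)\le\mu(B_s)$.

\emph{Step 1: $B_S\subset\Omega$ or $x\in\p\Omega$.} For $X(y)=v(y)y$ we have
$$
\dv_\Phi X=(n-1)v+\min_{z\in\p\Phi(\nu)}\nabla v\cdot\big(y-(y\cdot\nu)z\big).
$$
Let $v$ be the mollification of $\zeta(\rho/s)$ at scale $\epsilon$. Since $\zeta'\le0$ and $y-(y\cdot\nu)z$ is linear in $y$, \eqref{eq:gauge} implies
\begin{equation}\label{eq:divX}
\dv_\Phi X\ge(n-1)\zeta(\rho/s)+\frac{n-1}{\delta_1}\,\frac\rho s\,\zeta'(\rho/s)-o(1)
\end{equation}
uniformly as $\epsilon\to0^+$. The field $X$ is admissible in Lemma \ref{lem:variation} (b), with $\|X\|_\infty\le s$ and $\|\nabla X\|_\infty\le C$. Therefore
$$
-\big(s^{-\delta_1}I(s)\big)'\le Cs^{-\delta_1}\big[Z(s)+\omega_\beta(s)\sigma(B_s)+s^{n-2}\big].
$$
For $r\le S/(12\ell)$ we integrate from $2\ell r$ to $S/6$ and get
\begin{equation}\label{eq:premono}
\Theta(r)\le C\Big[\Theta(S)+S^{n-1-\delta_1}+\int_r^Ss^{-\delta_1}Z(s)\,ds+\omega_\beta(S)\int_r^{S/6}s^{-\delta_1}\sigma(B_s)\,ds\Big].
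\end{equation}
For larger $r$ we trivially have $\Theta(r)\le C\Theta(S)$.

If $B_S\subset\Omega$, the last term vanishes. If $x\in\p\Omega$ and $\delta_1<1$, then by Lemma \ref{lem:variation} (a) it is at most
$$
CS^{1-\delta_1}\sigma(B_{S/6})\le C\Theta(S)+C\int_{S/2}^Ss^{-\delta_1}Z(s)\,ds.
$$
In both cases \eqref{eq:mono} follows on multiplying by $r^{\delta_1-\delta}$.

In the remaining case $x\in\p\Omega$ and $\beta$ is uniformly continuous. By \eqref{eq:premono} and Lemma \ref{lem:variation} (a), for all $r\le S$
$$
\Theta(r)\le C_1Y(r),\qquad Y(r):=\Theta(S)+S^{n-1-\delta_1}+\int_r^Ss^{-\delta_1}Z(s)\,ds+\omega_\beta(S)\int_r^S\Theta(s)\,\frac{ds}s.
$$
Choose $R_0$ with $C_1\omega_\beta(R_0)\le\delta_1-\delta$. Then $-(r^{\delta_1-\delta}Y(r))'\le r^{-\delta}Z(r)$, and integration gives \eqref{eq:mono}.

\emph{Step 2: $0<x_n<S$.} Step 1 with outer radius $x_n$ reduces the claim to the case $r\ge x_n$, and we may assume $r\le S/4$. Let $x'$ be the projection of $x$ on $\p\Omega$. We apply Step 1 at $x'$ with radii $2r$ and $S/2$, and use $B_r(x)\subset B_{2r}(x')$ and $B_s(x')\subset B_{2s}(x)$ for $s\ge r$.
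\end{proof}

If instead $\int\dv_\Phi X\,d\mu\le0$ for all test fields, then \eqref{eq:divX} with $\delta_1=n/2$ shows that $s^{-n/2}I(s)$ is nondecreasing. Letting $\zeta$ tend to a characteristic function gives \eqref{eq:intro_mono}.

\subsection{Proof of Theorem \ref{teo:trace}}
By \eqref{eq:pstar} we can fix $\delta<\delta_*$, and then $\gamma$, such that
$$
m:=\frac{\delta p}{n-p}>\max\{\delta,p,2\},\qquad0<\gamma<\min\{2,\delta\},\qquad m+\gamma>\delta+2.
$$
We use the theorem of Adams (\cite{Adams}, \cite[Theorem 7.2.2]{AH}). It states that if $1<p<m<+\infty$, $p<n$, and a measure $\lambda$ satisfies $\lambda(B_r(x))\le Mr^{m(n-p)/p}$ for all balls, then the Riesz potential obeys $\|I_1v\|_{L^m(\lambda)}\le CM^{1/m}\|v\|_{L^p}$. Now $|u|\le CI_1|\nabla u|$ a.e.\ and $\cM(|\cdot|^{1-n})\le C|\cdot|^{1-n}$, so $\cM u\le CI_1|\nabla u|$ everywhere. By H\"older's inequality,
\begin{equation}\label{eq:adams}
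\lambda(B_r(x))\le Mr^\delta\ \text{ for all balls}\quad\Longrightarrow\quad\int(\cM u)^2d\lambda\le C\lambda(\R^n)^{1-\frac2m}M^{\frac2m}\|\nabla u\|_{L^p}^2.
\end{equation}
Since $\mu$ is finite, Lemma \ref{lem:density} (c) shows that it satisfies this hypothesis with some $M$ depending on $E$ and $\tau$. Hence $\cM u\in L^2(\mu)$, and the suprema absorbed below are finite. We may assume that $K:=\int H^2d\mu<+\infty$, and we set $N:=1+\mu(\R^n)+R^2K$.

\emph{Step 1: growth at all points.} We claim that
\begin{equation}\label{eq:growth}
\mu(B_r(x))\le CN(r/R)^\gamma,\qquad x\in\overline\Omega,\ r>0.
\end{equation}
This is trivial for $r\ge R$. Let $A:=\sup_{r\le R}(R/r)^\gamma\mu(B_r(x))$. For $s\le R$ the Cauchy--Schwarz inequality gives $\int_{B_s(x)}H\,d\mu\le R^{-1}(NA)^{1/2}(s/R)^{\gamma/2}$. So \eqref{eq:mono} with $S=R$ yields
$$
A\le CN+C(NA)^{1/2}\sup_{0<t\le1}t^{\delta-\gamma}\int_t^1s^{\frac\gamma2-\delta}ds\le CN+C(NA)^{1/2}\int_0^1s^{-\frac\gamma2}ds.
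$$
Since $\gamma<2$, this gives $A\le CN$.

\emph{Step 2: better growth at good points.} For $j\ge0$ let $S_j:=2^{-j}R$ and
$$
G_j:=\Big\{x\in\Gamma_E:\ \int_{B_s(x)}H^2d\mu\le\epsilon^2S_j^{-2}\mu(B_s(x))\ \text{ for all $s>0$}\Big\},
$$
where $\epsilon:=1/(2C)$ with $C$ from \eqref{eq:mono}. These sets increase with $j$. By the Besicovitch covering theorem,
\begin{equation}\label{eq:bad}
\mu(\R^n\setminus G_j)\le CS_j^2K\le C4^{-j}N.
\end{equation}
For $x\in G_j$ we have $\int_{B_s(x)}H\,d\mu\le\epsilon S_j^{-1}\mu(B_s(x))$. So the last term in \eqref{eq:mono} with $S=S_j$ can be absorbed, and \eqref{eq:growth} gives
$$
\sup_{r\le S_j}\frac{\mu(B_r(x))}{r^\delta}\le CS_j^{-\delta}\big[\mu(B_{S_j}(x))+S_j^{n-1}\big]\le C2^{j(\delta-\gamma)}NR^{-\delta}=:M_j.
$$
For $r\ge S_j$ the same bound follows directly from \eqref{eq:growth}. A ball that meets $G_j$ lies in a ball of twice the radius centered in $G_j$. Hence $\mu(G_j\cap B_r(x))\le CM_jr^\delta$ for all balls.

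\emph{Step 3: summation.} Put $G_{-1}:=\emptyset$. By \eqref{eq:bad}, the sets $G_j\setminus G_{j-1}$ cover $\mu$-almost all of $\R^n$. By \eqref{eq:adams},
$$
\int_{G_j\setminus G_{j-1}}(\cM u)^2d\mu\le C(4^{-j}N)^{1-\frac2m}M_j^{\frac2m}\|\nabla u\|_{L^p}^2=C2^{-\frac{2j}m(m+\gamma-\delta-2)}NR^{-\frac{2\delta}m}\|\nabla u\|_{L^p}^2.
$$
The series converges, and $-\frac{2\delta}m=2-\frac{2n}p$. \qed

\section{Optimality of the exponents}\label{sec:optimal}

We shrink a stirred droplet to a point at the parabolic rate, and choose a forcing that makes the flat flows follow it.

\subsection{Proof of Theorem \ref{teo:example}}

\subsubsection{The prescribed evolution}
Let $U_s$, $s_k$, $s_k'$ and $\lambda$ be given by Proposition \ref{prop:stir}. For a large constant $A$ put
$$
G(t):=x_0+\sqrt{1-t}\;U_{s(t)},\qquad s(t):=-A\log(1-t),\qquad t\in[0,1),
$$
and let $E_0:=G(0)$. There is $\Lambda$ such that $|v|+|\kappa^\Phi|\le\frac\Lambda2(1-t)^{-1/2}$ on $\p G(t)$.

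Let $t_k,t_k'$ correspond to $s_k,s_k'$. For smooth $U\subset B_1$ and $\epsilon\in(0,1)$ we have $|U\Delta(1-\epsilon)U|\le\epsilon P(U)$. Hence \eqref{eq:stir} gives, with $c,C$ independent of $A\ge1$,
$$
P(G(t_k))\ge ce^{-2nk/A}\lambda^k,\qquad|G(t_k)\Delta G(t_k')|\ge e^{-2nk/A}\Big(c-\frac CA\Big),\qquad t_k'-t_k\le C\lambda^{-k}.
$$
We fix $A>2C/c$ with $e^{2n/A}<\lambda^\alpha$. Then $G(\cdot)$ has unbounded perimeter and is not $\alpha$-H\"older continuous.

Let $u(t,\cdot)$ be the signed distance from $\p G(t)$, negative inside. Choose a continuous function $\varrho(t)\in(0,\sqrt{1-t}\,]$ such that $|\{|u(t,\cdot)|<\varrho(t)\}|\le e^{-1/(1-t)}$. Define
$$
f(t,x):=\frac\Lambda{\sqrt{1-t}}\,\operatorname{sign}u(t,x)\quad\text{if $t<1$ and $|u(t,x)|<\varrho(t)$},
$$
and $f:=0$ otherwise. Then \eqref{eq:typeI} holds.

\subsubsection{Convergence of flat flows}
Fix $T<T'<1$. For all small $\epsilon>0$ we have $4\epsilon<\varrho$ on $[0,T']$, the function $u$ is smooth in $\{t\le T',\ |u|\le4\epsilon\}$, and there
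\begin{equation}\label{eq:strict}
|\p_tu|+|\dv\nabla\Phi(\nabla u)|\le\tfrac34\Lambda(1-t)^{-1/2}.
\end{equation}
Let $u_k:=u(k\tau,\cdot)$ and $G_k^\pm:=\{u_k<\pm\epsilon\}$. We claim that for small $\tau$ every flat flow satisfies
\begin{equation}\label{eq:trap}
G_k^-\subset E_k\subset G_k^+,\qquad k\le T/\tau.
\end{equation}
Since $\epsilon$ and $T$ are arbitrary, this will complete the proof.

The claim holds for $k=0$. Assume it for $k-1$. As $f$ is bounded on $[0,T']$, Lemma \ref{lem:density} (a) applies and gives $\{u_k\le-2\epsilon\}\subset E_k\subset\{u_k<2\epsilon\}$. In particular $E_k\Subset\Omega$. On $D:=E_k\setminus G_k^+$ we have
$$
\sd_{E_{k-1}}\ge\sd_{G_{k-1}^+}=u_{k-1}-\epsilon\ge u_{k-1}-u_k,\qquad f_k\ge\Lambda(1-k\tau)^{-1/2}.
$$
The field $z:=\nabla\Phi(\nabla u_k)$ satisfies $z\cdot\xi\le\Phi(\xi)$, with equality for $\xi=\nabla u_k$. Submodularity and the divergence theorem give
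$$
P_\Phi(E_k)-P_\Phi(E_k\cap G_k^+)\ge P_\Phi(E_k\cup G_k^+)-P_\Phi(G_k^+)\ge\int_D\dv z\,dx.
$$
Comparing $E_k$ with $E_k\cap G_k^+$, we therefore find
$$
\int_D\Big(\dv z+\frac{u_{k-1}-u_k}\tau+\frac\Lambda{\sqrt{1-k\tau}}\Big)dx\le0.
$$
By \eqref{eq:strict} the integrand is positive for small $\tau$, uniformly in $k$. So $|D|=0$.

On $G_k^-\setminus E_k$ we have $\sd_{E_{k-1}}\le u_{k-1}-u_k$ and $f_k\le-\Lambda(1-k\tau)^{-1/2}$. Comparison with $E_k\cup G_k^-$ shows in the same way that this set is null. This proves \eqref{eq:trap}. \qed

\subsection{Proof of Corollary \ref{cor:iff}}
In all the cases considered $p_*=n/2$.

(b)$\Rightarrow$(a). If $p>n$, then $|f|\le C\|g(t,\cdot)\|_{W^{1,p}}\in L^2_{\rm loc}$, so (B) holds. If $p<n$, then $p>n/2$, and (A) holds after decreasing $q$. If $p=n$, then $q>2$. Put $b(t):=\|g(t,\cdot)\|_{L^n}$. Since $|\{g(t,\cdot)>b(t)\}|\le1$, we have $(g-b)^+\in L^q_{\rm loc}(\R_0^+;W^{1,\tilde p})$ for all $\tilde p<n$. So (A) holds with $\tilde p$ close to $n$. In each case Theorem \ref{teo:main} applies.

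(a)$\Rightarrow$(b). Suppose that (b) fails, and take $f$ from Theorem \ref{teo:example} with $\alpha=\frac12$. It suffices to dominate $|f|$ by some $g\in L^q_tW^{1,p}_x$. Let $r:=\sqrt{1-t}$, and let $0\le\psi\in C_c^\infty(\R^n)$ equal $1$ on $B_2$.

If $q<2$, take $g:=\Lambda r^{-1}\psi(x-x_0)$. If $\frac np+\frac2q>2$ or $(p,q)=(\frac n2,+\infty)$, take $g:=\Lambda r^{-1}\psi((x-x_0)/r)$, for which $\|g\|_{W^{1,p}}\le Cr^{\frac np-2}$. If $(p,q)=(n,2)$, take
$$
g:=\frac\Lambda r\min\Big\{1,\frac{\log^+(2e/|x-x_0|)}{\log(e/r)}\Big\},\qquad\text{so that}\qquad\|g\|_{W^{1,n}}^2\le\frac C{r^2\,[\log(e/r)]^{2(n-1)/n}}.
$$
The last expression is integrable in $t\in(0,1)$, because $n\ge3$. \qed

\appendix
\section{Stirring with bounded curvature}

The exponential stretching below comes from the three-rod stirring protocol of Boyland, Aref and Stremler \cite{BAS}. We keep the curvature bounded by using closed geodesics as the stirred curves.

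\begin{proposition}\label{prop:stir}
There is a smooth family $\{U_s\}_{s\ge0}$ of smooth open subsets of $B_1\subset\R^n$ whose second fundamental forms and normal velocities are uniformly bounded, and there are $\lambda>1$, $c,C>0$ and times $s_k<s_k'\le4k$, $k\ge1$, such that
\begin{equation}\label{eq:stir}
P(U_{s_k})\ge c\lambda^k,\qquad s_k'-s_k\le\frac C{P(U_{s_k'})}\le C^2\lambda^{-k},\qquad|U_{s_k}\Delta U_{s_k'}|\ge c.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: long planar curves.} Let $\psi_s$ be the flow of a smooth, compactly supported planar vector field, $1$-periodic in $s$, which moves three points $a_i(s):=\psi_s(a_i(0))$ along the braid $\sigma_1\sigma_2^{-1}$ in one period. The set $A_s:=\{a_1(s),a_2(s),a_3(s)\}$ is $1$-periodic. On $\R^2\setminus A_s$ consider the metric $e^{2w}|dx|^2$, where
$$
w(s,x):=|x|^2-2\sum_{i=1}^3\log|x-a_i(s)|.
$$
It is complete and has Gauss curvature $\mathsf K=-4e^{-2w}<0$. Noncontractible loops of bounded length stay in a compact set. Hence each nontrivial free homotopy class contains exactly one closed geodesic, and this geodesic is a shortest loop in the class.

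Fix a simple loop $\gamma$ enclosing exactly two points of $A_0$, and let $\gamma_s$ be the geodesic homotopic to $\psi_s(\gamma)$. It is embedded, because on an orientable surface a shortest loop homotopic to a noncontractible simple loop is simple \cite{FHS}. Its Jacobi operator is invertible, so $\gamma_s$ depends smoothly on $s$.

The Euclidean curvature vector of $\gamma_s$ is the normal component of $\nabla w$. At a point where $r=|x-a_i|$ is minimal, the radial component of the curvature vector is at least $-1/r$, while that of $\nabla w$ is $-2/r+O(1)$ for small $r$. At a point where $|x|$ is maximal, the radial component of the curvature vector is negative, while that of $\nabla w$ is positive for large $|x|$. Therefore
$$
\gamma_s\subset\{|x|\le C,\ \dist(x,A_s)\ge c\},
$$
and the curvature of $\gamma_s$ is uniformly bounded. Let $V$ be the normal velocity of $\gamma_s$, measured in the metric. Differentiating the geodesic equation gives $V''+\mathsf KV=e^{-w}\p_\nu\p_sw$, where primes are arclength derivatives. By the maximum principle $|V|\le C$.

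The double cover of the sphere branched over $A_0\cup\{\infty\}$ is a torus. A lift of $\psi_1$ acts on its first homology, in a suitable basis, by $\pm\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ (see \cite{BAS} and \cite[Section 15.1]{FM}). The loop $\gamma$ lifts to a loop with nonzero homology class. Thus, for integer $k$, the curve $\gamma_k$ lifts to a loop whose class has norm at least $c\lambda^k$, where $\lambda:=\frac{3+\sqrt5}2$. Since $\gamma_k$ stays away from the branch points, its Euclidean length is at least $c\lambda^k$.

\emph{Step 2: rotation.} Translate the curves into $\{y_1>1\}$, take the set of $(x',x_n)$ such that $(|x'|,x_n)$ is enclosed by $\gamma_s$, and rescale. We obtain smooth sets $V_s\subset B_{1/2}$ with bounded second fundamental form and velocity, and with $P_k:=P(V_k)\ge c\lambda^k$.

\emph{Step 3: a fast change of volume.} Let $\Sigma:=\p V_k$. There is $\epsilon\in(0,\frac14)$, independent of $k$, with the following property. In coordinates centered at any point of $\Sigma$, with horizontal tangent plane, $\Sigma\cap B_\epsilon$ is covered by graphs
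$$
\varphi_1<\dots<\varphi_N\quad\text{over $\{|x'|<2\epsilon\}$},
$$
which lie in $\Sigma$ and satisfy $|\nabla\varphi_i|\le1$, $|\nabla^2\varphi_i|\le C$. Indeed, by the curvature bound each point of $\Sigma$ lies on a graph of definite size over its tangent plane. The tangent planes at nearby points are almost parallel, since otherwise two such graphs would cross.

Choose the center so that $\cH^{n-1}(\Sigma\cap B_{\epsilon/10})\ge cP_k$, and call a graph \emph{central} if it meets $B_{\epsilon/10}$. The number $N'$ of central graphs satisfies $cP_k\le N'\le N\le CP_k$.

Take $0\le\zeta\in C_c^\infty(B_\epsilon)$ with $|\nabla\zeta|\le\frac14$ and $\zeta=c_1:=\epsilon/10$ on $B_{\epsilon/2}$. Given $0\le\alpha_1\le\dots\le\alpha_N\le2$, replace each $\varphi_i$ by $\varphi_i+\alpha_i\zeta(\cdot,\varphi_i)$. The expression $y+\alpha\zeta(x',y)$ is strictly increasing in $y$ and nondecreasing in $\alpha$, and the points that move stay in $B_\epsilon$. So the new hypersurface is embedded. It has bounded curvature and area comparable to $P_k$. Now move the parameters along three segments,
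$$
\alpha_i:\quad0\ \longrightarrow\ \frac iN\ \longrightarrow\ \frac{i+1/2}N\ \longrightarrow\ 0,
$$
in times $1$, $1/N$ and $1$. All velocities are bounded.

Over $\{|x'|<\epsilon/10\}$ the original central graphs lie in $B_{\epsilon/2}$. During the middle stage a central graph therefore sweeps the layer
$$
\Big\{|x'|<\frac\epsilon{10},\quad\frac{c_1i}N<x_n-\varphi_i(x')<\frac{c_1(i+1/2)}N\Big\}.
$$
By the monotonicity just noted, no other graph enters this layer during that stage. So the layers are disjoint, and the characteristic function of the enclosed set changes on each of them. Their total volume is at least $cN'/N\ge c$.

Finally, insert this excursion in the family $V_s$ at each integer $k\ge1$, and reparametrize every stage so that it is stationary near its endpoints. The resulting family $U_s$ satisfies \eqref{eq:stir}, where $[s_k,s_k']$ is the $k$-th middle stage.
\end{proof}

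\end{document}
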